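# Chase Termination for Functional and Inclusion Dependencies: Haste Makes It Harder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional dependencies (FDs) and inclusion dependencies (INDs) are the basic integrity constraints of relational databases, and the chase is the usual tool for reasoning about them. Whether the standard chase terminates on every instance is decidable for INDs alone and trivial for FDs alone. We settle the problem for the two together. It is undecidable, already for keys and foreign keys, and its exact degree depends on when the FDs are enforced. If dependencies may be applied in any fair order, termination of all chase sequences is RE-complete, and so is the existence of a terminating sequence. If FDs take priority over INDs, termination of all sequences becomes $\Pi^1_1$-complete, even when every FD is unary.

## 1 Introduction

The chase repairs an instance that violates a set of dependencies. It adds a fact when an inclusion dependency (IND) is violated, and merges two terms when a functional dependency (FD) is violated. This is the classical way to test implication and query containment under such constraints [1, 14], and it underlies data exchange [8]. The process may run forever, and whether it does can depend on the order of the repairs.

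**Example 1.** Consider a relation $\mathsf{Emp}(\mathit{dept},\mathit{name},\mathit{boss})$ with the dependencies
$$\mathsf{Emp}:\mathit{dept}\to\mathit{boss},\qquad \mathsf{Emp}[\mathit{dept},\mathit{boss}]\subseteq\mathsf{Emp}[\mathit{dept},\mathit{name}].$$
On $\{\mathsf{Emp}(d,e,b)\}$, the IND adds $\mathsf{Emp}(d,b,x_1)$. If the FD now replaces $x_1$ by $b$, the chase stops. We may instead add $\mathsf{Emp}(d,x_1,x_2)$, replace $x_1$ by $b$, add $\mathsf{Emp}(d,x_2,x_3)$, replace $x_2$ by $b$, and so on. Every violation is eventually repaired, yet this sequence is infinite.

The usual remedy is to chase *eagerly*, that is, to repair all FD violations before each IND step [14]. So there are three natural classes of sets of FDs and INDs:

- the class $\mathsf{CT}_\exists$, for which every instance has a terminating chase sequence;
- the class $\mathsf{CT}_\forall$, for which all chase sequences terminate on all instances;
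- the class $\mathsf{CT}^{\mathrm{eag}}_\forall$, for which all eager chase sequences terminate on all instances.

Without FDs these classes are decidable [17]. With FDs, to the best of our knowledge, their status had not been determined. We prove that $\mathsf{CT}_\exists$ and $\mathsf{CT}_\forall$ are RE-complete, and that $\mathsf{CT}^{\mathrm{eag}}_\forall$ is $\Pi^1_1$-complete. Thus eagerness makes the chase stop more often, but moves its termination problem out of the arithmetical hierarchy.

Both lower bounds rest on INDs that swap two attributes.

**Example 2.** Consider a relation $\mathsf D(X,Y,A,B)$, a binary relation $\mathsf E$ with the FD $1\to 2$, and the INDs
$$\mathsf D[X,A,B]\subseteq\mathsf D[X,B,A],\quad \mathsf D[Y,A,B]\subseteq\mathsf D[Y,B,A],\quad \mathsf D[X,A]\subseteq\mathsf E[1,2],\quad \mathsf D[X,B]\subseteq\mathsf E[1,2].$$
Start from $\mathsf D(x,y,a,b)$, where all terms are nulls. Alternating the first two INDs yields $\mathsf D(x,y',b,a)$, $\mathsf D(x',y',a,b)$, and so on, for as long as we like. However, a chase sequence must be *fair*: it may not ignore a violation forever. So the other dependencies eventually merge $a$ and $b$. From then on each $\mathsf D$-fact satisfies the first two INDs by itself, and the chase stops.

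The pair $a,b$ is an *emergency brake* in the sense of Krötzsch, Marx and Rudolph [15]. Carral, Gerlach, Larroque and Thomazo [4] showed that brakes which must be renewed infinitely often express recurrence, and obtained $\Pi^1_1$-hardness for general tuple-generating dependencies (TGDs). Their rules use joins to simulate a machine, and large heads to attach each new term to a brake. INDs have neither.

We use the swap of Example 2 as a test that two terms are *not yet* equal. In an eager sequence, such tests suffice to run a machine whose memory is kept by FDs. Fairness eventually erases each stored value, but each value is needed only for a finite time. In an arbitrary sequence the FDs can lag behind and the tests become unreliable, which is why that case is easier.

Section 2 fixes the definitions and Section 3 reviews earlier work. Section 4 treats eager sequences and Section 5 treats arbitrary ones. Section 6 lists what remains open.

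## 2 Preliminaries

**Dependencies.** *Terms* are constants or nulls. A *schema* is a finite set of relations, each with a finite set of attributes. An $R$-*fact* $\alpha$ assigns a term $\alpha[A]$ to each attribute $A$ of $R$. An *instance* is a finite fact set, and a *database* is an instance without nulls. A *homomorphism* is a map on terms that fixes constants and preserves facts.

An FD has the form $R:X\to Y$ with $X\neq\emptyset$. It is *unary* if $|X|=1$, and it declares $X$ a *key* if $X\cup Y$ contains all attributes of $R$. As in SQL, declared keys need not be minimal. An IND has the form $R[X]\subseteq S[Y]$, where $X$ and $Y$ are non-empty, repetition-free attribute lists of equal length. It is a *foreign key* if $Y$ is a declared key of $S$. Throughout, $\Sigma$ is a finite set of FDs and INDs, given with its schema.

**The Chase.** There are two kinds of *triggers* of an instance $\mathcal I$.

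- An *IND trigger* $(\sigma,\alpha)$ consists of an IND $\sigma=R[X]\subseteq S[Y]$ and an $R$-fact $\alpha\in\mathcal I$. A *witness* is an $S$-fact $\beta$ with $\beta[Y]=\alpha[X]$. The trigger is *active* if $\mathcal I$ contains no witness. Applying it adds a witness with distinct fresh nulls outside $Y$.
- An *FD trigger* consists of an FD $R:X\to Y$, an attribute $A\in Y$, and $R$-facts $\alpha,\beta\in\mathcal I$ that agree on $X$. It is *active* if $\alpha[A]\ne\beta[A]$. Applying it *fails* if both terms are constants. Otherwise one of them, a null, is replaced everywhere by the other.

A *derivation* is a sequence of instances $\mathcal I_0,\mathcal I_1,\dots$, each obtained from the previous one by applying an active trigger. It may end in failure. The *image* at a later stage of a term, fact or trigger is the result of the intervening replacements. Once the image of a trigger is inactive, it stays so.

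**Definition 3.** A *chase sequence* is a derivation that ends in failure or is *fair*: every trigger of every $\mathcal I_i$ has an inactive image at some stage. It is *eager* if IND triggers are only applied to instances that satisfy all FDs. It *terminates* if it is finite.

This defines the three classes of the introduction. We write $\mathsf{CT}^{\mathrm{eag}}_\exists$ for the eager version of $\mathsf{CT}_\exists$. Each FD step removes a term, so FD steps cannot follow one another forever. Hence every instance has an eager chase sequence, and
$$\mathsf{CT}_\forall\subseteq\mathsf{CT}^{\mathrm{eag}}_\forall\subseteq\mathsf{CT}^{\mathrm{eag}}_\exists\subseteq\mathsf{CT}_\exists .$$

The next lemma is immediate from the definitions.

**Lemma 4.** *Let $h$ be a homomorphism from an instance $\mathcal I$ to a fact set $\mathcal J$.*

1. *If $\mathcal J$ satisfies the FDs, then an FD step on $\mathcal I$ does not fail, and it merges two terms with the same value under $h$. So $h$ remains a homomorphism.*
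2. *If $(\sigma,h(\alpha))$ has a witness $\beta\in\mathcal J$, then after applying $(\sigma,\alpha)$ we can extend $h$ so that it maps the new fact to $\beta$.*
3. *If $(\sigma,h(\alpha))$ has no witness in $\mathcal J$, then $(\sigma,\alpha)$ is active.*

We attach two objects to an infinite chase sequence. Its *limit* is obtained from $\bigcup_i\mathcal I_i$ by identifying terms that have the same image at some stage. Its *forest* has a root for each fact of $\mathcal I_0$ and a further node for each IND step. We treat a node as the fact that it introduces. The parent of an IND step is some node whose current image is the fact to which the step is applied.

**Lemma 5.** *The limit satisfies $\Sigma$, and the forest has an infinite branch.*

*Proof.* A violation in the limit would yield a trigger whose images are active forever, contradicting fairness. There are infinitely many IND steps and finitely many roots. Each node has at most one child per IND, because an applied trigger stays inactive. König's lemma gives the branch. ∎

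**Machines.** A *two-stack machine* has finite sets $Q$ of states, $\Gamma$ of letters and $\Delta$ of transitions, and two distinguished states $q_0,q_r$. A transition has a source state and a target state, and it pushes or pops a specified letter on stack 1 or 2.

A *path* is an infinite sequence $\delta_1\delta_2\dots$ of transitions in which each target is the next source. A pop is *matched* with the latest earlier push on the same stack that is still unmatched, if there is one. A path is *coherent* if matched transitions have the same letter, and *recurring* if infinitely many of its transitions have target $q_r$. A *run* is a coherent path that starts in $q_0$ and in which every pop is matched.

**Computability Theory.** We follow Rogers [20], and completeness refers to many-one reductions. The following variant of Harel's recurrence problem [13] is proved in Appendix A.

**Lemma 6.** *For every $\Pi^1_1$ set $S\subseteq\mathbb N$, one can compute from $e\in\mathbb N$ a two-stack machine that has no recurring coherent path if $e\in S$, and has a recurring run if $e\notin S$.*

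We use two more classical results. The monadic second-order (MSO) theory of $(\mathbb N,<)$ is decidable [2]. By the Novikov–Boone construction, there is a finitely presented group in which the set of words equal to the identity is RE-complete [21, Chapter 12].

## 3 Related Work

**Termination without Equality.** For general TGDs, chase termination is undecidable on a given instance [7] and on all instances [10]. Table 1 shows the exact degrees. Larroque and Manière [16] showed that undecidability persists in a class of TGDs with decidable query entailment. On the positive side, termination of all sequences is decidable for linear TGDs [17, 9], which include INDs, and for single-head guarded or sticky TGDs [11].

| Dependencies | Some sequence | All sequences | All eager sequences |
|---|---|---|---|
| INDs | decidable [17] | decidable [17] | as for all sequences |
| TGDs | $\Pi^0_2$-complete [12] | $\Pi^1_1$-complete [4] | as for all sequences |
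| FDs and INDs | **RE-complete** | **RE-complete** | **$\Pi^1_1$-complete** |

*Table 1. Termination of the standard chase on all instances. The bold entries are proved here.*

The closest result is that of Carral et al. [4], from which we take the idea of renewing a brake at each visit of a distinguished state. Their construction needs rules with several head atoms. Indeed, the fairness theorem of Gogacz, Marcinkowski and Pieris [11] says that, for single-head TGDs, an infinite derivation exists only if a fair one does. Example 2 shows that a single key destroys this property. Lemma 14 below recovers a substitute for it, and its proof postpones triggers in the same spirit.

**Termination with Equality.** Sufficient criteria that take equality-generating dependencies into account appear in [3, 5]. It is known that equalities which lag behind can cause non-termination, as in Example 1. Meyers, Spivak and Wisnesky [18] and Suciu, Wang and Zhang [22] give fairness conditions that prevent this when the invented terms are functionally determined. Giving priority to FDs goes back to Johnson and Klug [14]. They also fix the order of the IND steps, which we leave free.

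**Implication.** Mitchell [19] and Chandra and Vardi [6] proved that implication for FDs and INDs is undecidable by encoding word problems. Lemma 17 represents generators by functional relations, as such encodings do. Its additional task is to make *every* sequence stop on *every* instance when the word is trivial.

## 4 Eager Termination

**Theorem 7.** *The class $\mathsf{CT}^{\mathrm{eag}}_\forall$ is $\Pi^1_1$-complete. So is the problem whether all eager chase sequences terminate on a given instance. Both lower bounds hold when all FDs are unary, and also when only databases are allowed as instances.*

We prove the two bounds in Lemmas 8 and 9.

**Lemma 8.** *Both problems are in $\Pi^1_1$.*

*Proof.* An infinite derivation, with the triggers that it applies, can be coded by a function $\mathbb N\to\mathbb N$. Being a fair and eager derivation for $\Sigma$ is an arithmetical property of this function, as is starting in a given instance. Termination says that no function has the property. ∎

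**Lemma 9.** *From a two-stack machine $\mathcal M$ one can compute a set $\Sigma_{\mathcal M}$ of unary FDs and INDs such that:*

1. *if $\mathcal M$ has a recurring run, then the database $\{\mathsf{Init}(0)\}$ has an infinite eager chase sequence;*
2. *if some instance has an infinite eager chase sequence, then $\mathcal M$ has a recurring coherent path.*

With Lemma 6, this gives all lower bounds of the theorem. We first write $\mathcal M$ as a small program, and then translate each command into three INDs.

**Schema.** The *locations* of the program are the states of $\mathcal M$, its transitions, and one more location $\mathsf{mem}$. The *registers* are as follows.

- $X_1$ and $X_2$ hold the addresses of the top cells of the stacks.
- $P$ holds the address of the cell being accessed, and $N$ that of the cell below it.
- $L_a$, for $a\in\Gamma$, is zero if the accessed cell holds a letter other than $a$.
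- $F_\delta$, for $\delta\in\Delta$, is zero if the access was requested by a transition other than $\delta$.
- $B$ is the brake, and $B'$ is a copy of it that is used in tests.

Each location is a relation with the same attribute set $U$. This set consists of the registers, a key $K$, an attribute $G$ whose term plays the role of zero, and attributes $Z_1,\dots,Z_m$ that supply more copies of zero, where $m=|\Gamma|+|\Delta|$. There are also a relation $\mathsf{Sink}$ with attributes $U\cup\{H\}$, a binary relation $\mathsf{Eq}$, a unary relation $\mathsf{Init}$, and one gate relation per command.

**The Reduction.** A *command* moves from one location to another, provided that its *guard* register is not zero. It makes some simultaneous assignments, and leaves the other registers unspecified. Keeping $R$ means $R:=R$. A transition $\delta$ from $q$ to $q'$ that pushes or pops $a$ on stack $i$ has three commands.

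| Command | Move | Guard | Keeps | Other assignments |
|---|---|---|---|---|
| $\mathsf{call}_\delta$ | $q\to\mathsf{mem}$ | $B'$ | $B$, $X_{3-i}$ | $F_{\delta'}:=0$ for all $\delta'\ne\delta$. Push: $N:=X_i$, and $L_b:=0$ for all $b\neq a$. Pop: $P:=X_i$. |
| $\mathsf{return}_\delta$ | $\mathsf{mem}\to\delta$ | $F_\delta$ | $B$, $X_{3-i}$, $P$, $N$, $L_a$ | None. |
| $\mathsf{check}_\delta$ | $\delta\to q'$ | $L_a$ | $X_{3-i}$, and $B$ if $q'\ne q_r$ | Push: $X_i:=P$. Pop: $X_i:=N$. |

No command reads a register twice, counting the guard as a read. No command assigns more than $m-2$ zeros.

Consider a command $c$ from $\ell$ to $\ell'$, and let $W$ list the registers that it assigns or keeps. The relation $\mathsf{Gate}_c$ has the attributes $W,G,J,C,C',K$. We add three INDs.

- (enter) This IND goes from $\ell$ to $\mathsf{Gate}_c$. It copies $G$ to $G$, $K$ to $J$, and the guard to $C$. It copies $R'$ to $R$ for each assignment $R:=R'$. It copies pairwise distinct attributes $Z_j$ to $C'$, to $K$, and to each $R$ with $R:=0$.
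- (swap) $\mathsf{Gate}_c[W,G,J,C,C']\subseteq\mathsf{Gate}_c[W,G,J,C',C]$.
- (exit) $\mathsf{Gate}_c[W,G,K]\subseteq\ell'[W,G,K]$.

The two observations after the table show that (enter) repeats no attribute. Note that (swap) invents a new term for $K$, and that it is inactive on facts where $C$ and $C'$ are equal.

The FDs are the following, for all locations $\ell$, states $q$ and letters $a$:
$$\ell:K\to U,\qquad \ell:G\to Z_1\dots Z_m,\qquad q:B\to B',\qquad \mathsf{mem}:P\to N L_a,\qquad \mathsf{Eq}:1\to2 .$$
Finally, for all locations $\ell$ and all $A\in U$, we add
$$\ell[G]\subseteq\mathsf{Sink}[G],\qquad \mathsf{Sink}[H,A]\subseteq\mathsf{Eq}[1,2],\qquad \mathsf{Sink}[U]\subseteq\ell[U],\qquad \mathsf{Init}[1]\subseteq q_0[G].$$

The first three of these force, in each location, a fact that has zero in every attribute. If a fact leaves a gate without being swapped, its key is zero, so it collapses onto that fact and its registers become zero. Fairness makes this happen at every gate sooner or later. Hence every value that passes through a gate in $W$ eventually expires.

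**Correctness of the Reduction.** We prove the two items of Lemma 9 in turn. For the first, the difficulty is to serve all triggers without erasing a value that the run still needs.

**Proposition 10.** *If $\mathcal M$ has a recurring run, then $\{\mathsf{Init}(0)\}$ has an infinite eager chase sequence for $\Sigma_{\mathcal M}$.*

*Proof.* Fix a recurring run $\delta_1\delta_2\dots$. We first describe the intended facts. Their terms are natural numbers, where $0$ is the constant and positive numbers are nulls. Define:

- $x_i(n)$, the index of the latest push on stack $i$ that is unmatched in $\delta_1\dots\delta_n$, or $0$ if there is none;
- $p(n)$, which is $n$ if $\delta_n$ is a push, and the index of the matching push otherwise;
- $b(n)$, which is $j+1$ for the largest $j\le n$ such that $\delta_j$ has target $q_r$, or $1$ if there is none.

We define facts $\lambda_0,\lambda_1,\dots$ with $\lambda_t[K]=t+1$. Attributes that we do not mention are $0$.

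- For $n\ge 0$, the fact $\lambda_{3n}$ lies in the state reached after $n$ transitions. It has $X_1=x_1(n)$, $X_2=x_2(n)$ and $B=B'=b(n)$.
- For $n\geq1$, let $\delta_n$ act on stack $i$ with letter $a$. The facts $\lambda_{3n-2}$ and $\lambda_{3n-1}$ lie in $\mathsf{mem}$ and $\delta_n$ respectively. Both have
$$X_{3-i}=x_{3-i}(n),\quad B=b(n-1),\quad P=L_a=p(n),\quad N=x_i(p(n)-1),\quad F_{\delta_n}=n.$$

Let $c_{3n-2},c_{3n-1},c_{3n}$ be $\mathsf{call}_{\delta_n},\mathsf{return}_{\delta_n},\mathsf{check}_{\delta_n}$. Then $\lambda_{t-1}$ and $\lambda_t$ obey the assignments of $c_t$. Indeed, a push has $x_i(n)=p(n)=n$, and a pop has $x_i(n-1)=p(n)$ and $x_i(n)=x_i(p(n)-1)$.

Let $g_t$ be the value of the guard of $c_t$ in $\lambda_{t-1}$. For $t=3n-2,3n-1,3n$, it is $b(n-1),n,p(n)$ respectively. All $g_t$ are positive. Moreover $g_t\to\infty$, because the run is recurring and $p$ takes each value at most twice.

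Let $\gamma_t$ be the fact that (enter) for $c_t$ produces from $\lambda_{t-1}$. Obtain $\gamma'_t$ from $\gamma_t$ by exchanging $C$ and $C'$ and setting $K$ to $t+1$. In the list
$$\lambda_0,\ \gamma_1,\ \gamma'_1,\ \lambda_1,\ \gamma_2,\ \gamma'_2,\ \lambda_2,\ \dots$$
each fact after the first witnesses (enter), (swap) or (exit) on its predecessor. Let $\mathcal P_t$ be the set of facts up to and including $\lambda_t$. Its terms are at most $t+1$.

Let $\mathcal O$ contain the all-zero fact of every relation in the schema. Let $\pi_k$ map the numbers up to $k$ to $0$ and fix the others. It models the expiry of these values.

*Claim 1. For all $k$ and $t$, the set $\pi_k(\mathcal P_t)\cup\mathcal O$ satisfies the FDs.*

If $s+1\le k$, then $\pi_k(\lambda_s)\in\mathcal O$. Otherwise no other location fact has its $K$-value. This proves $K\to U$. All $Z_j$ are $0$, every state fact has $B=B'$, and there is only one $\mathsf{Eq}$-fact. By coherence, the values of $N$ and $L_a$ in a $\mathsf{mem}$-fact of $\mathcal P_t$ depend only on its $P$-value. They are also at most that value, so $\pi_k$ maps them to $0$ whenever it maps the $P$-value to $0$. This proves the claim.

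Call $t\geq 1$ *$k$-safe* if $t>k$ and $g_t>k$. Every $t$ is $0$-safe, and for each $k$ all but finitely many $t$ are $k$-safe.

*Claim 2. If $t$ is $k$-safe, then the $\pi_k$-image of each of the three triggers of $c_t$ has no witness in $\mathcal O$, and none among the $\pi_k$-images of the facts listed before its intended witness.*

A witness for (enter) needs $J=t$, whereas earlier gate facts have smaller $J$. A witness for (swap) needs $J=t$ and $C'=g_t$, whereas the only candidate $\pi_k(\gamma_t)$ has $C'=0$. A witness for (exit) needs $K=t+1$, whereas earlier location facts have smaller $K$. This proves the claim.

Call an instance *$(k,t)$-good* if:

- it satisfies the FDs;
- it has a homomorphism $h$ to $\pi_k(\mathcal P_t)\cup\mathcal O$ that maps some fact to $\pi_k(\lambda_t)$;
- every $t'>t$ is $k$-safe.

Applying the IND for $\mathsf{Init}$ to $\{\mathsf{Init}(0)\}$ gives a $(0,0)$-good instance. From a $(k,t)$-good instance we can *advance* to a $(k,t+1)$-good one. To do so, apply the three INDs of $c_{t+1}$ in turn, starting at the fact mapped to $\pi_k(\lambda_t)$, and repair the FDs after each. By Claim 2 and Lemma 4(3), each trigger is active. By Claim 1 and Lemma 4(1,2), nothing fails and $h$ extends as required.

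Now proceed in rounds. Suppose that a round starts with a $(k,t)$-good instance $\mathcal I$, and let $k'=\max(k,t+1)$.

1. Advance at least once, until reaching some $t'$ beyond which all indices are $k'$-safe.
2. Replace $h$ by $\pi_{k'}\circ h$. The current instance is then $(k',t')$-good, and the images of all facts of $\mathcal I$ are mapped into $\mathcal O$.
3. Go through the IND triggers of $\mathcal I$. Apply each one whose current image is active, and repair the FDs after each application.

Since $\mathcal O$ satisfies every IND, the facts added in Step 3 can be mapped into $\mathcal O$. So the instance stays $(k',t')$-good, and the next round can start.

The resulting derivation is infinite and eager. Any trigger that arises during a round has an inactive image by the end of the next round. Hence the derivation is fair. ∎

For the converse, the initial instance is arbitrary. The proof uses only equalities that the chase is forced to derive, so additional facts and equalities do no harm.

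**Proposition 11.** *If some instance has an infinite eager chase sequence for $\Sigma_{\mathcal M}$, then $\mathcal M$ has a recurring coherent path.*

*Proof.* Take an infinite branch $v_0,v_1,\dots$ of the forest.

*Sink facts.* No IND leaves $\mathsf{Eq}$ and none enters $\mathsf{Init}$. So $v_1,v_2,\dots$ are location, gate or $\mathsf{Sink}$ nodes. All INDs between these relations copy $G$ to $G$. We write $\bot$ for $v_1[G]$ and for its images.

At most one of these nodes is a $\mathsf{Sink}$ node, because it witnesses every later trigger for $\ell[G]\subseteq\mathsf{Sink}[G]$ on the branch. Also, (swap) is not applied twice in a row, because a node created by (swap) has its parent as a witness. Hence the branch contains infinitely many location nodes.

By fairness, there is eventually a $\mathsf{Sink}$-fact with $G=\bot$. Through $\mathsf{Eq}$, all its attributes in $U$ eventually become $\bot$. So each location $\ell$ eventually contains the *sink fact* $\ell(\bot,\dots,\bot)$. From some stage on, all sink facts are present and all IND triggers on them are inactive. We keep only a tail of the branch that is created after this stage, contains no $\mathsf{Sink}$ node, and starts at a location node.

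*The branch respects the guards.* Let $u$ be a location node of the tail. Its child $u'$ is created by (enter) for some command. At that stage the FDs hold, so $u$ has $\bot$ in every $Z_j$, like the sink fact. Hence $u'$ has $\bot$ in $C'$ and in $K$.

Suppose that the next node were created by (exit). It would have $K=\bot$, so its image would be a sink fact at every later IND step. It would then have no child, which is impossible. So the next step is (swap), and the one after it is (exit). Since the swap trigger was active, $u'$ was not its own witness. Thus the guard of $u$ was still different from $\bot$ at that stage.

Let $u_0,u_1,\dots$ be the location nodes of the tail, and let $c_t$ be the command from $u_{t-1}$ to $u_t$. Write $x\equiv_t y$ if $x$ and $y$ have the same image just before the child of $u_t$ is created. These relations grow with $t$, and we have:

- (P1) If $c_t$ assigns $R:=R'$, then $u_t[R]\equiv_t u_{t-1}[R']$. If it assigns $R:=0$, then $u_t[R]\equiv_t\bot$.
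- (P2) If $R$ is the guard of $c_{t+1}$, then $u_t[R]\not\equiv_t\bot$.
- (P3) Modulo $\equiv_t$, the facts $u_0,\dots,u_t$ and the sink facts together satisfy the FDs.

Here (P3) holds by eagerness. We may assume that $u_0$ lies in a state. By (P1) and (P2), $\mathsf{call}_\delta$ cannot be followed by $\mathsf{return}_{\delta'}$ with $\delta'\neq\delta$. So the commands come in triples $\mathsf{call}_{\delta_n},\mathsf{return}_{\delta_n},\mathsf{check}_{\delta_n}$, and $\delta_1\delta_2\dots$ is a path. Write $m_n=u_{3n-2}$ for the $\mathsf{mem}$-nodes and $s_n=u_{3n}$ for the state nodes.

*The path is coherent.* Let the pop $\delta_n$ be matched with the push $\delta_j$, on stack $i$. We show by induction on $n$ that they have the same letter and that $s_n[X_i]\equiv_{3n}s_{j-1}[X_i]$.

The operations on stack $i$ strictly between $j$ and $n$ split into consecutive blocks, each running from a push to its matching pop. By induction, each block restores $X_i$. Operations on the other stack keep $X_i$. Hence, modulo $\equiv_{3n-2}$,
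$$m_n[P]\equiv s_{n-1}[X_i]\equiv s_j[X_i]\equiv m_j[P].$$
By (P3), $m_n$ and $m_j$ agree on $N$ and on every $L_a$ modulo $\equiv_{3n-2}$. So, modulo $\equiv_{3n}$,
$$s_n[X_i]\equiv m_n[N]\equiv m_j[N]\equiv s_{j-1}[X_i].$$
Let $a$ be the letter of $\delta_n$. If $\delta_j$ had another letter, then $m_j[L_a]\equiv_{3j-2}\bot$, and therefore $u_{3n-1}[L_a]\equiv_{3n-1}\bot$. This contradicts (P2) for $\mathsf{check}_{\delta_n}$.

*The path is recurring.* Suppose that no $\delta_n$ with $n\ge n_0$ has target $q_r$. Then every command after $s_{n_0-1}$ keeps $B$. Let $b=s_{n_0-1}[B]$. The child of $s_{n_0-1}$ is a gate node with $B=b$ and $K=\bot$. By fairness, its (exit) trigger eventually has a witness, which is a $\mathsf{mem}$-fact with $B=b$ and $K=\bot$. Since $K$ is a key, this fact merges with the sink fact.

So $s_n[B]\equiv_{3n}\bot$ for all large $n$. By (P3), the FD $B\to B'$ and the sink fact give $s_n[B']\equiv_{3n}\bot$. This contradicts (P2) for $\mathsf{call}_{\delta_{n+1}}$. ∎

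Propositions 10 and 11 establish Lemma 9, and with it Theorem 7.

## 5 Termination in Arbitrary Order

**Theorem 12.** *The classes $\mathsf{CT}_\forall$ and $\mathsf{CT}_\exists=\mathsf{CT}^{\mathrm{eag}}_\exists$ are RE-complete. The lower bounds hold for sets of keys and foreign keys, and also when only databases are allowed as instances.*

Lemmas 15 and 16 give membership, and Lemma 17 gives hardness.

For $\mathsf{CT}_\forall$, the point is that a branch can outrun every equality, except those between terms that stay on it forever. There are only boundedly many such terms. We represent them by constants.

**Definition 13.** A *seed* is a fact in which no null occurs twice. It is *consistent* if it has a homomorphism to a possibly infinite fact set that satisfies $\Sigma$. An *escape* from a seed $\alpha_0$ is an infinite sequence $\alpha_0,\alpha_1,\dots$ such that:

1. each $\alpha_j$ with $j\geq 1$ is added by applying a trigger $(\sigma_j,\alpha_{j-1})$ that is active in $\{\alpha_0,\dots,\alpha_{j-1}\}$, where $\sigma_j$ is an IND of $\Sigma$;
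2. each null occurs in only finitely many $\alpha_j$.

**Lemma 14.** *We have $\Sigma\notin\mathsf{CT}_\forall$ if and only if some consistent seed has an escape.*

*Proof.* Suppose first that there is an infinite chase sequence. Take an infinite branch $v_0,v_1,\dots$, where $v_j$ is created by the IND $\tau_j$. Let $\gamma_0$ be a fact with distinct nulls in the relation of $v_0$. Obtain $\gamma_j$ from $\gamma_{j-1}$ by applying $\tau_j$ with fresh nulls, regardless of activity.

No $\gamma_j$ repeats a null, and the indices at which a null occurs form an interval. Call a null *persistent* if this interval is infinite. The number of persistent nulls is at most the maximum arity.

If a null $x$ first occurs as $\gamma_j[A]$, let $f(x)=v_j[A]$. By induction on $j$, the facts $f(\gamma_j)$ and $v_j$ have the same image from the creation of $v_j$ onwards.

Let $\theta$ fix the non-persistent nulls and replace the persistent ones by constants. Two persistent nulls receive the same constant exactly when their $f$-values are identified in the limit. Choose $i$ so large that $\gamma_i$ contains all persistent nulls, and that these finitely many identifications have happened when $v_i$ is created. Put $\alpha_j=\theta(\gamma_{i+j})$.

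Then $\alpha_0$ is a seed. It is consistent, because the limit satisfies $\Sigma$ and we may rename its elements so that the class of $f(x)$ becomes $\theta(x)$ for each persistent $x$. Every null occurs in finitely many $\alpha_j$. Finally, suppose that some $\alpha_l$ with $l<j$ witnessed $(\tau_{i+j},\alpha_{j-1})$. By the choice of $i$, the image of $v_{i+l}$ would then witness the trigger that created $v_{i+j}$. But that trigger was active. So we have an escape.

Conversely, let $\alpha_0,\alpha_1,\dots$ be an escape from a consistent seed. We build a chase sequence from $\{\alpha_0\}$ that contains all steps of the escape. Other steps use fresh nulls that do not occur in the escape. By consistency and Lemma 4(1,2), no step fails.

The escape applies each IND at most once to each tuple of copied terms, and it contains finitely many constants. So there is a $t_0$ such that every step after step $t_0$ copies a null.

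For $t\ge t_0$, call an instance *clean at $t$* if the following holds for each null $x$ that occurs in some $\alpha_j$ with $j\ge t$: the facts of the instance that contain $x$ are exactly those among $\alpha_0,\dots,\alpha_t$ that contain $x$. The first $t_0$ steps produce an instance that is clean at $t_0$.

In an instance that is clean at $t$, step $t+1$ of the escape can be applied. Indeed, it copies a null $x$ of $\alpha_t$. So $\alpha_t$ is present, and any witness contains $x$ and is among $\alpha_0,\dots,\alpha_t$. By Definition 13 there is no such witness. The result of the step is clean at $t+1$.

Now proceed in rounds. Suppose that a round starts with an instance $\mathcal I$ that is clean at $t$, and let $V$ be its set of nulls. Only finitely many facts of $\mathcal I$ or of the escape contain a null of $V$. Choose $t'>t$ such that none of these facts shares a null with any $\alpha_j$ with $j\ge t'$. Apply the escape up to step $t'$. Then go through all FD and IND triggers of $\mathcal I$, and apply each one whose current image is active.

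These last steps only replace nulls of $V$ by constants or by nulls of $V$, and add facts built from constants, nulls of $V$ and nulls outside the escape. So they neither change nor create a fact that contains a null of some $\alpha_j$ with $j\ge t'$. The instance therefore stays clean at $t'$, and the next round can start. The derivation is infinite. It is fair because every trigger has an inactive image by the end of the following round. ∎

**Lemma 15.** *The class $\mathsf{CT}_\forall$ is in RE.*

*Proof.* We first show that it is decidable whether a seed has an escape. A candidate is an infinite word $\sigma_1\sigma_2\dots$ over the INDs of $\Sigma$. Two attribute occurrences in the resulting facts hold the same term exactly when they are connected by copy steps and by equalities between constants of the seed. This connectivity is MSO-definable over the word, using one set variable per attribute. With it, we can express that consecutive INDs fit together, that no earlier fact is a witness, and that each null occurs finitely often. Büchi's theorem then decides whether such a word exists.

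Up to renaming, there are finitely many seeds. By Lemma 14, we have $\Sigma\in\mathsf{CT}_\forall$ exactly when all seeds that have an escape are inconsistent. Inconsistency is the unsatisfiability of a first-order sentence, so it is semi-decidable. ∎

**Lemma 16.** *We have $\mathsf{CT}_\exists=\mathsf{CT}^{\mathrm{eag}}_\exists$, and this class is in RE.*

*Proof.* Call a fact *generic* if its terms are distinct nulls. Consider the condition that, for each relation, the instance consisting of one generic fact has a terminating chase sequence. This condition is semi-decidable, and it holds if $\Sigma\in\mathsf{CT}_\exists$. It remains to show that it implies $\Sigma\in\mathsf{CT}^{\mathrm{eag}}_\exists$.

Given $\mathcal I$, take pairwise disjoint generic copies of its facts. Their union maps onto $\mathcal I$ by a homomorphism $h$. Run the terminating sequences on these copies one after another. They cannot fail, as there are no constants, so they end in an instance that satisfies $\Sigma$.

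We imitate these steps eagerly on $\mathcal I$, after first repairing its FDs. Throughout, we compose $h$ with the replacements that we make, so that $h$ stays onto. An FD step on the copies needs no imitation, by Lemma 4(1). For an IND step $(\sigma,\alpha)$, we apply $(\sigma,h(\alpha))$ if it is active. In either case we map the new fact to a witness and repair the FDs.

The imitation is finite. Unless it fails, its last instance satisfies the FDs and is the image under $h$ of an instance that satisfies the INDs. Such an image satisfies the INDs too. ∎

For hardness, fix a finitely presented group $\mathcal G$ with an RE-complete word problem. It is infinite. Present it as a monoid, with a finite set $S$ of generators and a finite set $\mathcal R\subseteq S^*$ of words that are set equal to $1$. Let $\varepsilon$ be the empty word.

**Lemma 17.** *From $w\in S^*$ one can compute a set $\Sigma_w$ of keys and foreign keys such that $\Sigma_w\in\mathsf{CT}_\forall$ if $w=1$ in $\mathcal G$, and some database has no terminating chase sequence otherwise.*

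*Proof.* We let the swapping INDs of Example 2 generate an action of $\mathcal G$, and pull the brake if $w$ acts trivially.

Let $W$ be the set of prefixes of words in $\mathcal R\cup S\cup\{w\}$. The relation $\mathsf D$ has the attributes $A,B,C,Q$, an attribute $Y_s$ for each $s\in S\cup\{\varepsilon\}$, and an attribute $V_u$ for each $u\in W$. Each set $\{Y_s,A,B\}$ is a key of $\mathsf D$. There are ternary relations $\mathsf T,\mathsf H$ with key $\{1,2\}$, and binary relations $\mathsf E$ and $\mathsf M_s$ ($s\in S$) with key $\{1\}$. The INDs are:

1. $\mathsf D[Y_s,A,B]\subseteq\mathsf D[Y_s,B,A]$ for $s\in S\cup\{\varepsilon\}$;
2. $\mathsf D[Y_s,A,V_s]\subseteq\mathsf T[1,2,3]$ and $\mathsf D[Y_s,B,Q]\subseteq\mathsf T[1,2,3]$ for $s\in S\cup\{\varepsilon\}$;
3. $\mathsf D[V_u,V_{us}]\subseteq\mathsf M_s[1,2]$ for $s\in S$ and $us\in W$;
4. $\mathsf D[C,V_r]\subseteq\mathsf E[1,2]$ for $r\in\mathcal R\cup\{\varepsilon\}$;
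5. $\mathsf D[C,V_\varepsilon,A]\subseteq\mathsf H[1,2,3]$ and $\mathsf D[C,V_w,B]\subseteq\mathsf H[1,2,3]$.

We also declare the set of all attributes of each relation to be a key. This imposes nothing, and it makes every IND a foreign key.

*Every model carries an action of $\mathcal G$.* Consider a fact set that satisfies $\Sigma_w$, and a $\mathsf D$-fact $\alpha$ in it with $(A,B)=(a,b)$. Let $\Omega$ be the set of $V_\varepsilon$-terms of the $\mathsf D$-facts with $(A,B)=(a,b)$. By the keys, $\mathsf T$ is a partial function of two arguments, and each $\mathsf M_s$ is a partial function $x\mapsto x\cdot s$. By (3), every $\mathsf D$-fact $\beta$ has $\beta[V_u]=\beta[V_\varepsilon]\cdot u$ for $u\in W$.

Let $\beta$ have $(A,B)=(a,b)$, and let $s\in S$. By (1), there is a fact $\beta'$ with $(A,B)=(b,a)$ that shares $Y_s$ with $\beta$. Likewise, there is a fact $\beta''$ with $(A,B)=(a,b)$ that shares $Y_\varepsilon$ with $\beta'$. By (2),
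$$\beta[V_s]=\mathsf T(\beta'[Y_s],a)=\beta'[Q]=\mathsf T(\beta'[Y_\varepsilon],a)=\beta''[V_\varepsilon].$$
So $\Omega$ is closed under every generator. By (4), each word in $\mathcal R$ fixes every point of $\Omega$. Hence $\mathcal G$ acts on $\Omega$.

*The case $w=1$.* In the situation above, we get $\alpha[V_w]=\alpha[V_\varepsilon]$, and then (5) gives $a=b$. Suppose that some instance had an infinite chase sequence. Only $\mathsf D$ has outgoing INDs, so an infinite branch of its forest uses only (1). All nodes of the branch carry the same two terms in $A$ and $B$, in alternating order. The limit satisfies $\Sigma_w$, so these terms are identified at some stage. After that, each node of the branch is its own witness for (1). This contradicts the infinity of the branch.

*The case $w\ne1$.* We build a fact set $\mathcal J$ whose terms are all constants. Take $a\ne b$. For all $g,h\in\mathcal G$, add two $\mathsf D$-facts:

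| $A$ | $B$ | $C$ | $Q$ | $Y_s$ | $V_u$ |
|---|---|---|---|---|---|
| $a$ | $b$ | $(g,h,+)$ | $h$ | $(gs,h)$ | $gu$ |
| $b$ | $a$ | $(g,h,-)$ | $g$ | $(g,hs)$ | $hu$ |

Let $\mathsf T((g,h),a)=g$ and $\mathsf T((g,h),b)=h$, and let $\mathsf M_s$ be right multiplication by $s$. Let $\mathsf E$ and $\mathsf H$ contain exactly the facts required by (4) and (5).

The INDs (2)–(5) hold by construction. For each $s$ and each pair in $\mathcal G\times\mathcal G$, exactly one fact of each sign has this pair in $Y_s$. This gives (1) and the keys of $\mathsf D$. Since $C$ identifies a $\mathsf D$-fact, the key of $\mathsf E$ holds because $r=1$ for $r\in\mathcal R$, and the key of $\mathsf H$ holds because $w\ne1$. Thus $\mathcal J$ satisfies $\Sigma_w$.

Let $\alpha$ be a $\mathsf D$-fact of $\mathcal J$. By Lemma 4(1,2), no derivation from the database $\{\alpha\}$ fails, and all its instances map homomorphically into $\mathcal J$. If a chase sequence terminated, the image of its last instance would be a finite subset of $\mathcal J$ that contains $\alpha$ and satisfies $\Sigma_w$. The set $\Omega$ of this subset would be a non-empty finite subset of $\mathcal G$ closed under right multiplication by $\mathcal G$. This is impossible, since $\mathcal G$ is infinite. ∎

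The map $w\mapsto\Sigma_w$ therefore reduces the word problem of $\mathcal G$ to every class between $\mathsf{CT}_\forall$ and $\mathsf{CT}_\exists$, which completes the proof of Theorem 12. In particular, eager termination is undecidable for keys and foreign keys as well.

## 6 Open Problems

We have determined the degree of all-instance termination for FDs and INDs, both in arbitrary order and with priority for FDs. Three questions remain.

First, the reduction of Section 4 uses FDs that are not keys, and our reductions use relations of unbounded arity. What is the exact degree of eager termination for keys and INDs, or over schemas of bounded arity?

Second, the EGD-fair sequences of [22] need only satisfy the FDs infinitely often. They lie between the two regimes studied here, and neither Proposition 11 nor Lemma 14 applies to them directly.

Third, Lemmas 14 and 16 rely on starting the chase from facts with nulls. For $\mathsf{CT}_\forall$ and $\mathsf{CT}_\exists$ restricted to databases, we have shown RE-hardness but no matching upper bound.

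## A Recurrence for Two-Stack Machines

*Proof of Lemma 6.* By the normal form for $\Pi^1_1$ sets [20, Chapter 16], there is a uniformly decidable family of prefix-closed trees $T_e\subseteq\mathbb N^*$ such that $e\in S$ exactly when $T_e$ has no infinite branch. Code the node $(n_1,\dots,n_k)$ by the word $0^{n_1}1\cdots0^{n_k}1$.

From $q_0$, the machine pushes a marker $\#$ on stack 1 and enters $q_r$. From $q_r$, it executes the following round, during which it does not visit $q_r$.

1. Push $\#$ on stack 2. Move letters $0$ and $1$ from stack 1 to stack 2 until a $\#$ is popped from stack 1, and push this $\#$ back. Let $u$ be the word that stood above it, read from bottom to top.
2. Use the parts of the stacks above these two markers as a Turing tape, pushing a marker back whenever it is popped. Guess $n\in\mathbb N$, and stop unless $u0^n1$ codes a node of $T_e$.
3. Leave exactly $u0^n1$ above the marker of stack 1, and nothing above the marker of stack 2. Return to $q_r$.

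If $T_e$ has an infinite branch, guessing its entries one by one gives a recurring run.

Conversely, a coherent path is a computation that starts in some state with some, possibly infinite, stack contents, namely the letters of its unmatched pops. If it is recurring, then it completes infinitely many rounds after its first visit to $q_r$. Whatever word the first of these rounds reads, each later round reads the word written by the previous one. So the rounds write codes of nodes of $T_e$, each a child of the one before. Hence $T_e$ has an infinite branch. ∎
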